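\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}

\begin{document}
\title[Corners of deformed preprojective algebras]{Center and standard identities of corners of deformed preprojective algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an extended Dynkin quiver with minimal positive imaginary root $\delta$, and let $\delta\cdot\lambda=0$. Mellit proved that each corner $e_i\Pi^\lambda(Q)e_i$ of the deformed preprojective algebra has center $\mathcal O^\lambda(Q)$, and that the least degree of a standard identity in it is $2\delta_i$. We give a short proof which treats all such weights and all vertices alike. An explicit formula of Dunkl type places the corner in the algebra of $\delta_i\times\delta_i$ matrices over a field. A comparison of leading terms shows that the corner spans this algebra, and that the set of scalars it contains does not depend on $i$. No structure theorem on $\Pi^\lambda(Q)$ or $\mathcal O^\lambda(Q)$ is assumed.
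\end{abstract}

\maketitle

\section*{Introduction}

Hermitian operators which have prescribed finite spectra and add up to a scalar satisfy one polynomial equation each and one common linear equation. Thus they form a representation of an algebra of the following kind.

\begin{definition}
For $\mu\in\C$ and nonzero complex polynomials $P_1,\dots,P_n$ vanishing at $0$, put
\[
A_{P_1,\dots,P_n;\mu}=\C\langle x_1,\dots,x_n\rangle\big/\bigl(P_1(x_1),\dots,P_n(x_n),\ x_1+\dots+x_n-\mu\bigr).
\]
\end{definition}

A.~Mellit \cite{M} studied these algebras by means of the deformed preprojective algebras of W.~Crawley-Boevey and M.~P.~Holland \cite{CBH}. For a quiver $Q$ on a vertex set $I$, the double $\bar Q$ has the arrows $a:i\to j$ of $Q$ together with opposite arrows $a^*:j\to i$. We compose paths from right to left, write $e_i$ for the trivial path at $i$, and view $\lambda\in\C^I$ as the element $\sum\lambda_ie_i$ of the path algebra $\C\bar Q$. Then
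\[
\Pi^\lambda(Q)=\C\bar Q\Big/\Bigl(\sum_{a\in Q}[a,a^*]-\lambda\Bigr),
\]
the sum being over the arrows of $Q$.

For $A=A_{P_1,\dots,P_n;\mu}$ let $d_i=\deg P_i$, and list the roots of $P_i$, with multiplicities, as $\alpha_{i0}=0,\alpha_{i1},\dots,\alpha_{i,d_i-1}$. Let $Q(A)$ be the star with central vertex $c$ and $n$ legs
\[
c=(i,0)\xleftarrow{\ a_{i1}\ }(i,1)\xleftarrow{\ a_{i2}\ }\cdots\xleftarrow{\ a_{i,d_i-1}\ }(i,d_i-1).
\]

\begin{thm}[\cite{M}]\label{thmStar}
Let $\lambda_c=\mu$ and $\lambda_{ij}=\alpha_{i,j-1}-\alpha_{ij}$ for $1\le j<d_i$. Then $x_i\mapsto a_{i1}a_{i1}^*$ defines an isomorphism $A\to e_c\Pi^\lambda(Q(A))e_c$.
\end{thm}

Now let $Q$ be any quiver of type $\widetilde A_n$, $\widetilde D_n$ or $\widetilde E_n$, let $\delta$ be its minimal positive imaginary root, and let $0$ be an extending vertex, so that $\delta_0=1$. The algebras $\mathcal O^\lambda(Q)=e_0\Pi^\lambda(Q)e_0$ were introduced in \cite{CBH} as deformations of the coordinate ring of a Kleinian singularity. The main results of \cite{M} concern the corners at all vertices.

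\begin{thm}[\cite{M}]\label{thmCent}
Let $Q$ be extended Dynkin and $\delta\cdot\lambda=0$. For every $i\in I$, multiplication by $e_i$ maps the center of $\Pi^\lambda(Q)$ isomorphically onto the center of $e_i\Pi^\lambda(Q)e_i$. All these centers are isomorphic to $\mathcal O^\lambda(Q)$.
\end{thm}

\begin{thm}[\cite{M}]\label{thmPI}
Let $Q$ be extended Dynkin, $\delta\cdot\lambda=0$ and $i\in I$. The standard identity
\[
\sum_{\tau\in\mathcal S_k}\sign(\tau)\,x_{\tau(1)}\cdots x_{\tau(k)}=0
\]
holds in $e_i\Pi^\lambda(Q)e_i$ if and only if $k\ge2\delta_i$.
\end{thm}

The proof in \cite{M} treats $\lambda=0$, shows that multiplication depends polynomially on $\lambda$, treats generic $\lambda$, and then extends the result to the hyperplane. It takes from \cite{CBH} that $\mathcal O^\lambda(Q)$ is a commutative domain and $\Pi^\lambda(Q)$ is prime, as well as results on Dynkin quivers. Another route is offered by the Satake isomorphism of P.~Etingof and V.~Ginzburg \cite[Theorem 3.1]{EG}, which gives the center of the whole algebra. It rests on their Poincar\'e--Birkhoff--Witt, double centralizer and commutativity theorems \cite[Theorems 1.3, 1.5, 1.6]{EG}.

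The proof below uses none of these results. We quote only the McKay correspondence, basic Galois theory and the Amitsur--Levitzki theorem. Section~\ref{secGroups} contains the usual translation from quivers to groups \cite[Theorem 3.4]{CBH}, proved for completeness. The argument itself consists of three short lemmas in Sections~\ref{secDunkl} and~\ref{secLead}, from which Theorems~\ref{thmCent} and~\ref{thmPI} are read off in Section~\ref{secProof}. The last section is independent and proves Theorem~\ref{thmStar}.

The formulas of Section~\ref{secDunkl} are classical versions, without derivatives, of known Dunkl operators: those of \cite{DO} for cyclic groups, and those of Etingof, Gan, Ginzburg and Oblomkov \cite[\S4]{EGGO} for the other groups. An earlier embedding of a similar nature is due to Crawley-Boevey \cite{CB1}. It is also standard for rational Cherednik algebras to deduce a monomial basis, and commutativity of the spherical subalgebra, from a Dunkl embedding (see \cite{EM}). Our contribution is Lemma~\ref{lemScalar}, which replaces the double centralizer theorem by a divisibility argument in $\C[x,y]$ and works in every corner at once, and the resulting proof of the two theorems. As in \cite{EG}, the underlying reason is that the group acts freely outside codimension two.

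\section{From quivers to groups}\label{secGroups}

Let $Q$ be extended Dynkin and $V=\C^2$. By the McKay correspondence \cite{McKay} there is a finite group $G\subset SL(V)$ whose irreducible representations $V_i$ are indexed by $I$, such that $\dim V_i=\delta_i$ and the multiplicity of $V_j$ in $V\otimes V_i$ is the number of arrows $i\to j$ in $\bar Q$. The group is cyclic, binary dihedral or binary polyhedral. In the last two cases it contains $-\Id_V$.

Fix a basis $x,y$ of $V$, consisting of eigenvectors of $G$ if $G$ is cyclic. The symplectic form $\omega$ with $\omega(x,y)=1$ is $G$-invariant, and
\begin{equation}\label{eqOmega}
\omega(x,v)\,y-\omega(y,v)\,x=v\qquad(v\in V).
\end{equation}
If $G$ acts on an algebra $R$, then $R\rtimes G$ denotes the algebra of sums $\sum p_g\,g$, $p_g\in R$, with $g\,p=g(p)\,g$.

Let $\kappa=\sum\kappa_g\,g$ be the central element of $\C G$ which acts on each $V_i$ as $\lambda_i/\delta_i$. Put
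\[
T=\C\langle x,y\rangle\rtimes G,\qquad H=T/(xy-yx-\kappa).
\]
If $\chi$ is the character of the regular representation, then
\begin{equation}\label{eqTrace}
|G|\,\kappa_1=\chi(\kappa)=\delta\cdot\lambda.
\end{equation}
Choose $f_i\in\C G$ acting as a projection of rank one on $V_i$ and as zero on the other $V_j$, and put $f=\sum f_i$. Then $\chi(f_i)=\delta_i$, $f\C Gf=\bigoplus\C f_i=\C^I$, and $\C Gf\C G=\C G$.

\begin{prop}[\cite{CBH}]\label{propMcKay}
There is an isomorphism $\Pi^\lambda(Q)\to fHf$ which takes $e_i$ to $f_i$.
\end{prop}

\begin{proof}
The graded algebra $T=\bigoplus T_m$ is the tensor algebra over $\C G$ of $T_1=V\otimes\C G$. Since $\C Gf\C G=\C G$, the corner $fTf$ is the tensor algebra over $\C^I$ of $E=fT_1f$. The dimension of $f_jEf_i\cong f_j(V\otimes V_i)$ is the number of arrows $i\to j$ in $\bar Q$. So any choice of bases in these spaces identifies $fTf$ with $\C\bar Q$.

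Define a map of $\C G$-bimodules $\pi:T_2\to\C G$ by $\pi(uvg)=\omega(v,u)g$ for $u,v\in V$, $g\in G$, and a form on $T_1$ by $(b,b')=\chi(\pi(bb'))$. The value $(ug,vh)$ is $|G|\,\omega(g(v),u)$ if $gh=1$, and $0$ otherwise. Hence the form is skew-symmetric and nondegenerate. For $b\in f_jEf_i$ we have $(b,b')=(b,f_ib'f_j)$, so it puts $f_jEf_i$ and $f_iEf_j$ in duality. We may therefore choose the bases so that $(a^*,a)=-(a,a^*)=\delta_i\delta_j$ for every arrow $a:i\to j$ of $Q$, while all other pairs of arrows are orthogonal. Then
\[
\pi(a^*a)=\delta_jf_i,\qquad \pi(aa^*)=-\delta_if_j,
\]
and $\pi$ kills all other paths of length two.

The element $r=xy-yx$ commutes with $G$, so we can write $fr=\sum_{b\in\bar Q}b\,r_b$, where $r_b$ is a combination of arrows ending where $b$ starts. By \eqref{eqOmega}, the map $\pi\otimes1:T_3=T_2\otimes_{\C G}T_1\to T_1$ sends $br$ to $b$ for every $b\in T_1$. Taking $b=a^*$ and $b=a$ gives $a^*=\delta_jr_a$ and $a=-\delta_ir_{a^*}$. Thus
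\[
f(r-\kappa)=\delta^{-1}\Bigl(\sum_{a\in Q}[a,a^*]-\lambda\Bigr).
\]
As $r-\kappa$ commutes with $\C G$ and $1\in\C Gf\C G$, this element generates the ideal $fT(r-\kappa)Tf$ of $fTf$, which is the kernel of $fTf\to fHf$.
\end{proof}

\section{Dunkl elements}\label{secDunkl}

Until the end of Section~\ref{secProof} we assume $\delta\cdot\lambda=0$. By \eqref{eqTrace} this means $\kappa_1=0$. Put
\[
K=\C(x,y),\qquad F=K^G,\qquad B=K\rtimes G.
\]
Here $x$ and $y$ commute, and the field $F$ is central in $B$.

\begin{lem}\label{lemDunkl}
There is a homomorphism $H\to B$ which is the identity on $G$ and sends $v\in V$ to $v+\theta(v)$, where the coefficients of $\theta(v)\in B$ are homogeneous rational functions of degree $-1$.
\end{lem}

\begin{proof}
We need a linear map $\theta$ with such coefficients satisfying
\begin{equation}\label{eqTheta}
h\,\theta(v)\,h^{-1}=\theta(h(v))\quad(h\in G),\qquad [x+\theta(x),\,y+\theta(y)]=\kappa.
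\end{equation}
If $G$ is cyclic, then $g(x)=\zeta_gx$ and $g(y)=\zeta_g^{-1}y$, with $\zeta_g\ne1$ for $g\ne1$. Since $[x,x^{-1}g]=(1-\zeta_g)g$, a solution is
\[
\theta(x)=0,\qquad\theta(y)=\sum_{g\ne1}\frac{\kappa_g}{1-\zeta_g}\,x^{-1}g.
\]

Otherwise $G$ contains $s=-\Id_V$. Define linear maps $\xi_g:V\to K$ by
\[
\xi_g(v)=\frac{v+g(v)}{x\,g(y)-y\,g(x)}\quad(g\ne1,s),\qquad
\xi_s(v)=\frac1{|G|}\sum_{h\in G}\frac{\omega(h(x),v)}{h(x)}.
\]
The denominator $q_g=x\,g(y)-y\,g(x)$ is nonzero because $g$ is not scalar. For all $g\ne1$ we have
\begin{equation}\label{eqXi}
x\,\xi_g(y)-y\,\xi_g(x)=1,\qquad \xi_g(x)\,g(y)-\xi_g(y)\,g(x)=1.
\end{equation}
Indeed, for $g\ne s$ both numerators reduce to $q_g$, and for $g=s$ both equations follow from \eqref{eqOmega}. Put
\[
\theta(v)=\sum_{g\ne1}\kappa_g\,\xi_g(v)\,g\,\varepsilon,\qquad\text{where }\varepsilon=\frac{1+s}2\in\C G.
\]
From $\det h=1$ we get $h(q_g)=q_{hgh^{-1}}$, and so $h(\xi_g(v))=\xi_{hgh^{-1}}(h(v))$; for $g=s$ the last equality holds by invariance of $\omega$. Since $\kappa$ and $\varepsilon$ commute with $G$, the first condition in \eqref{eqTheta} follows.

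For homogeneous $p\in K$ of odd degree we have $\varepsilon p=p(1-\varepsilon)$. As $\varepsilon$ is an idempotent, this gives $\theta(x)\theta(y)=\theta(y)\theta(x)=0$. Together with \eqref{eqXi} it also gives
\[
x\,\theta(y)-y\,\theta(x)=\kappa\varepsilon,\qquad\theta(x)\,y-\theta(y)\,x=\kappa(1-\varepsilon).
\]
Adding these two equations we obtain the second condition.
\end{proof}

We write $X=x+\theta(x)$ and $Y=y+\theta(y)$.

\section{Leading terms}\label{secLead}

The degree of a rational function is the total degree of its numerator minus that of its denominator, with $\deg0=-\infty$. The degree of $b=\sum b_g\,g\in B$ is the largest degree of its coefficients. If $m\in\mathbb Z$ and $\deg b\le m$, put
\[
\sigma_m(b)=\sum_{g\in G}\Bigl(\lim_{t\to\infty}t^{-m}b_g(tx,ty)\Bigr)g\in B.
\]
This is zero if $\deg b<m$. If $\deg b=m$, it is nonzero and homogeneous of degree $m$, and we call it the \emph{leading term} of $b$. The maps $\sigma_m$ are linear. Since $G$ acts by linear substitutions, $\sigma_{m+m'}(bb')=\sigma_m(b)\sigma_{m'}(b')$, and leading terms of elements of $F$ lie in $F$. Call an element of $B$ \emph{polynomial} if all its coefficients are in $\C[x,y]$.

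\begin{lem}\label{lemLead}
The homomorphism $H\to B$ is injective; we identify $H$ with its image. The leading terms of nonzero elements of $H$ are exactly the nonzero homogeneous polynomial elements of $B$. Moreover, $H$ spans $B$ over $F$.
\end{lem}

\begin{proof}
By the defining relation, the monomials $x^ky^lg$ span $H$ over $\C$. Their images $X^kY^lg$ have the leading terms $x^ky^lg\in B$, which are linearly independent over $\C$. So a nontrivial combination $\sum c_{klg}X^kY^lg$ is nonzero, and its leading term is the top homogeneous part of $\sum c_{klg}x^ky^lg$. This proves the first two claims.

Since $K/F$ is finite, $K=F[x,y]$. Hence $B$ has a finite $F$-basis consisting of monomials $x^ky^lg$. Let $a_1,\dots,a_N$ be the corresponding elements $X^kY^lg$. If $\sum z_ja_j=0$ with $z_j\in F$ not all zero, then $\sigma_m$, for $m=\max_j(\deg z_j+\deg a_j)$, turns this into a nontrivial $F$-linear relation among the basis monomials. So the $a_j$ are independent over $F$, and they too form a basis.
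\end{proof}

The next lemma is the key to Theorem~\ref{thmCent}.

\begin{lem}\label{lemScalar}
Let $z\in F$. If $ze\in H$ for some nonzero $e\in\C G$, then $z\in H$.
\end{lem}

\begin{proof}
Suppose $z\notin H$, so that $0\notin z+H$. If an element of $z+H$ has a polynomial leading term, then its degree is nonnegative, and by Lemma~\ref{lemLead} we can lower it by subtracting an element of $H$. After finitely many steps we reach $w\in z+H$, of degree $m$ say, whose leading term $\bar w=\sum p_g\,g$ is not polynomial.

Since $z$ is central in $B$ and $ze\in H$, the elements $[X,w]$, $[Y,w]$ and $we$ lie in $H$. Apply $\sigma_{m+1}$ to the first two and $\sigma_m$ to the third. By Lemma~\ref{lemLead} the results
\[
\sum_g\bigl(x-g(x)\bigr)p_g\,g,\qquad\sum_g\bigl(y-g(y)\bigr)p_g\,g,\qquad\bar we
\]
are polynomial. An element $g\ne1$ of $G$ is diagonalizable with determinant $1$, so $1-g$ is invertible on $V$. Thus the linear forms $x-g(x)$ and $y-g(y)$ are independent, hence coprime. The reduced denominator of $p_g$ divides both, so $p_g\in\C[x,y]$ for all $g\ne1$. But then
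\[
p_1e=\bar we-\sum_{g\ne1}p_g\,ge
\]
is polynomial. The coefficients of $e$ are constants, not all zero, so $p_1\in\C[x,y]$ as well. Hence $\bar w$ is polynomial, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thmCent} and \ref{thmPI}}\label{secProof}

We recall two facts about the Galois extension $K/F$ (see \cite[Chapter VI]{Lang}). The action of $B$ on $K$ gives an isomorphism $B\cong\End_F(K)$: the map is injective by linear independence of automorphisms, and both sides have dimension $|G|^2$. By the normal basis theorem, $K$ is the regular representation of $G$ over $F$. Hence a nonzero idempotent $e\in\C G$ has rank $\chi(e)$ on $K$, and
\begin{equation}\label{eqMat}
eHe\subset eBe\cong\Mat(\chi(e),F).
\end{equation}
By Lemma~\ref{lemLead}, $eHe$ spans this matrix algebra over $F$. By Proposition~\ref{propMcKay}, $eHe$ is $\Pi^\lambda(Q)$ for $e=f$, and $e_i\Pi^\lambda(Q)e_i$ for $e=f_i$.

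\begin{proof}[Proof of Theorem \ref{thmCent}]
Put $Z=H\cap F$. A central element of $eHe$ commutes with the whole matrix algebra \eqref{eqMat}, so it is a scalar matrix. Thus the center of $eHe$ is $H\cap Fe$, which equals $Ze$ by Lemma~\ref{lemScalar}. The homomorphism $Z\to Ze$, $z\mapsto ze$, is bijective because $F$ is a field. Taking $e=f$ and $e=f_i$ gives the first assertion. Finally, $\chi(f_0)=\delta_0=1$, so by \eqref{eqMat} the algebra $\mathcal O^\lambda(Q)=f_0Hf_0$ is commutative. It therefore equals its center $Zf_0\cong Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPI}]
The standard identity is multilinear, so it holds in $f_iHf_i$ if and only if it holds in the $F$-span of $f_iHf_i$, which is $\Mat(\delta_i,F)$. By the Amitsur--Levitzki theorem \cite{AL}, the $d\times d$ matrices over a field satisfy the standard identity of degree $k$ if and only if $k\ge2d$.
\end{proof}

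\section{Proof of Theorem \ref{thmStar}}

Write $\Pi=\Pi^\lambda(Q(A))$ and $e_{i0}=e_c$, and put $a_{id_i}=a_{id_i}^*=0$. The defining relations of $\Pi$ are $\sum_ia_{i1}a_{i1}^*=\mu e_c$ and
\begin{equation}\label{eqLeg}
a_{i,j+1}a_{i,j+1}^*+\alpha_{ij}e_{ij}=a_{ij}^*a_{ij}+\alpha_{i,j-1}e_{ij}\qquad(1\le j<d_i).
\end{equation}
By \eqref{eqLeg}, the element
\[
t_i=\sum_{j=0}^{d_i-1}\bigl(a_{i,j+1}a_{i,j+1}^*+\alpha_{ij}e_{ij}\bigr)
\]
commutes with all $a_{ij}$ and $a_{ij}^*$ of the $i$-th leg. Also $a_{ij}a_{ij}^*=(t_i-\alpha_{i,j-1})e_{i,j-1}$ for $1\le j\le d_i$.

A nontrivial closed path at $c$ inside the $i$-th leg contains a factor $a_{ij}a_{ij}^*$ where it is farthest from $c$. Removing such factors one by one shows that the path is a polynomial in $t_ie_c=a_{i1}a_{i1}^*$. In the same way
\[
\prod_{j=0}^{d_i-1}(t_i-\alpha_{ij})\,e_c=a_{i1}\cdots a_{id_i}\,a_{id_i}^*\cdots a_{i1}^*=0.
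\]
Every closed path at $c$ is a product of closed paths inside single legs. So $x_i\mapsto a_{i1}a_{i1}^*$ defines a surjective homomorphism $A\to e_c\Pi e_c$.

For injectivity we apply a construction of Crawley-Boevey \cite{CB2} to the regular module. Place at the vertex $(i,j)$ the space
\[
M_{ij}=(x_i-\alpha_{i0})\cdots(x_i-\alpha_{i,j-1})A,
\]
noting that $M_{i0}=A$ and $M_{id_i}=0$. Let $a_{ij}$ act as the inclusion $M_{ij}\subset M_{i,j-1}$, and $a_{ij}^*$ as left multiplication by $x_i-\alpha_{i,j-1}$. Both sides of \eqref{eqLeg} act on $M_{ij}$ as $x_i$, and $\sum_ia_{i1}a_{i1}^*$ acts on $A$ as $\sum_ix_i=\mu$. So this is a $\Pi$-module. The composite $A\to e_c\Pi e_c\to\End_\C(A)$ is the left regular representation, which is faithful. Hence $A\to e_c\Pi e_c$ is injective.\qed

\end{document}
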